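\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\NN}{\mathds{N}}
\newcommand{\ZZ}{\mathds{Z}}
\newcommand{\RR}{\mathds{R}}
\newcommand{\eex}{\mathds{E}^x}
\newcommand{\One}{\mathds{1}}
\newcommand{\ses}{\sigma_{ess}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capp}{cap}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
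\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Validity of the decomposition principle]
{On the validity of the decomposition principle and of Persson's theorem
for regular Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For an arbitrary regular Dirichlet form we characterize the closed sets whose
removal changes the resolvent by a compact operator. The criterion consists of
compactness in measure and a test on equilibrium potentials. It yields a
necessary and sufficient condition for Persson's formula to hold for all
bounded potentials. For every form with a heat kernel, the decomposition
principle and Persson's formula hold along a suitable nest of compact sets,
although both can fail along the net of all compact sets. The positive results
extend to measure perturbations whose negative part has form bound less than
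one.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Ell$ be the selfadjoint operator of a regular Dirichlet form on
$L^2(X,m)$, and let $\Ell_{X\setminus K}$ be obtained from it by imposing
Dirichlet conditions on a compact set $K$. The \textit{decomposition principle}
is the equality
$$\ses(\Ell)=\ses(\Ell_{X\setminus K}),$$
and \textit{Persson's theorem} is the formula
$$\inf\ses(\Ell)=\lim_{K\to X}\inf\sigma(\Ell_{X\setminus K}).$$
Both say that the essential spectrum is determined outside every compact set.
This paper asks for which forms that is true.

The formula is due to Persson \cite{Persson} for Schr\"odinger operators.
Donnelly and Li \cite{DL} used the decomposition principle on Riemannian
manifolds, and Grillo \cite{Grillo} proved Persson's formula for a class of
strongly local forms. Lenz and Stollmann \cite{LS} then treated local and
non-local forms together. They assume \textit{spatial local compactness}, that
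is, compactness of $\One_Ee^{-\Ell}$ whenever $m(E)<\infty$. They show that
removing a closed set of finite capacity is then a compact perturbation of the
resolvent, and deduce Persson's formula. They also allow measure perturbations
whose negative part has Kato constant less than $\frac12$.

If $m(X)<\infty$, spatial local compactness forces the essential spectrum to be
empty. With this in mind, BenAmor, G\"uneysu and Stollmann \cite{BGS} proved
both statements for compact $K$ under two other hypotheses: compactness of
$\One_Ke^{-\Ell}$ for compact $K$, and a \textit{weak Feller property}, which
makes compact sets hard to reach from infinity. They also showed that the first
hypothesis is necessary for compactness of the resolvent differences. The second
is not, and it fails on some Riemannian manifolds. As far as we know, \cite{LS}
and \cite{BGS} contain the most general results on these two statements for
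Dirichlet forms. Other versions of Persson's formula can be found in
\cite{Mantoiu,BBF}, and Wang \cite{Wang} describes the bottom of the essential
spectrum by super Poincar\'e inequalities.

We replace these sufficient conditions by necessary and sufficient ones. Call the
form \textit{compact in measure} if each sequence that is bounded in the form
norm has an almost everywhere convergent subsequence. The existence of a heat
kernel is enough for this. Write $e_C$ for the $1$-equilibrium potential of
$C$. Theorem \ref{thm-persson} says that, for every regular Dirichlet form, the
following are equivalent.
\begin{itemize}
\item Removing any compact set changes the resolvent by a compact operator.
\item The decomposition principle holds for $\Ell+V$, for all bounded $V$.
\item Persson's formula holds for $\Ell+V$, for all bounded $V$.
\item The form is compact in measure and, for every compact $K$,
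$$\|e_C\|_{L^2}^2=o(\capp(C))\qquad\mbox{as }\capp(C)\to0,\quad
C\subset K\mbox{ compact}.$$
\end{itemize}
This rests on a criterion for a single closed set of finite or infinite capacity
(Section \ref{sec-decomposition}). The criterion comes with a two-sided estimate
for the essential norm of the resolvent difference.

The condition on $e_C$ can fail, but only because of exceptional sets of
arbitrarily small capacity. Indeed, compactness in measure alone is equivalent
to the existence of a nest of compact sets whose removal is a compact
perturbation, and Persson's formula holds along any such nest (Section
\ref{sec-persson}).

In Section \ref{sec-examples} we recover the theorems of \cite{LS,BGS} and prove
both statements for all forms with a strong Feller resolvent or a locally
bounded heat kernel, with no condition at infinity. We also give a form with
$\One_Ke^{-\Ell}$ compact for all compact $K$ for which both statements are
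false. Section \ref{sec-perturbations} replaces the Kato condition of \cite{LS}
by a form bound less than one. Notation and background are collected in Section
\ref{sec-prelim}.

Several of the tools are classical. The criterion is modelled on Maz'ya's
capacitary criteria for compact embeddings and uses his truncation method
\cite{Mazya}; see \cite{FU} for Dirichlet forms. Resolvent differences have been
studied through Dynkin's formula in \cite{BD,BB}. The converse to Persson's
theorem uses the Schur test and the Birman--Schwinger principle, and the
construction of the nest adapts Nikishin's exhaustion argument \cite{Nikishin}.

\section{Preliminaries on Dirichlet forms and resolvent differences}
\label{sec-prelim}

The space $X$ is locally compact, separable and metric, and $m$ is a Radon
measure of full support. We fix a regular Dirichlet form $(\calE,\calD)$ on the
real space $L^2=L^2(X,m)$, with selfadjoint operator $\Ell\ge0$, and put
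$R:=(\Ell+1)^{-1}$. The norm and inner product of $L^2$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$. We regard $\calD$ as a Hilbert space with inner
product $\calE_1=\calE+\langle\cdot,\cdot\rangle$, and write $\calE_1(u)$ for
$\calE_1(u,u)$. Elements of $\calD$ are identified with their quasi-continuous
versions. An inequality between them that holds a.e.\ on an open set holds
quasi-everywhere (q.e.)\ on that set. All potential theory used here is in
\cite[Sections 2.1 and 4.2--4.4]{FOT}.

\medskip

The capacity of $B\subset X$ is
$$\capp(B)=\inf\{\calE_1(u): u\in\calD,\ u\ge1\mbox{ q.e.\ on }B\}.$$
(This is the square of the quantity used in \cite{LS}.) It is countably
subadditive, outer regular, finite on compact sets, and dominates $m$. If $B$ is
closed and of finite capacity, the minimizer $e_B$ satisfies $0\le e_B\le1$ and
$e_B=1$ q.e.\ on $B$, and $\calE_1(e_B,v)\ge0$ whenever $v\ge0$ q.e.\ on $B$.
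Applying this to $se_B\pm v$ gives
\begin{equation}\label{eq-test}
|\calE_1(e_B,v)|\le s\capp(B)\qquad\mbox{if }|v|\le s\mbox{ q.e.\ on }B .
\end{equation}
For $m(A)<\infty$ we have $\calE_1(e_B,R\One_A)=\int_Ae_B\,dm$ and
$0\le R\One_A\le1$. Hence
\begin{equation}\label{eq-L1}
\int_Xe_B\,dm\le\capp(B).
\end{equation}
In terms of the associated process $(X_t)$ and the hitting time $\sigma_B$, one
has $e_B(x)=\eex[e^{-\sigma_B}]$ a.e. Thus $e_B$ is monotone in $B$, and
$e_{B\cup B'}\le e_B+e_{B'}$.

\medskip

Let $B$ be any closed set and $G:=X\setminus B$. The operator $\Ell_G$ in
$L^2(G,m)$ belongs to the restriction of $\calE$ to
$$\calD_G:=\{u\in\calD:u=0\mbox{ q.e.\ on }B\},$$
which is the closure of $\calD\cap C_c(G)$. Bounded operators on closed
subspaces of $L^2$ are always extended by zero. We put $R_G:=(\Ell_G+1)^{-1}$.

Let $\calH_B$ be the orthogonal complement of $\calD_G$ in $\calD$, and $H_B$
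the orthogonal projection onto $\calH_B$. Then $H_Bu=u$ q.e.\ on $B$. By
\eqref{eq-test}, $e_C\in\calH_B$ for compact $C\subset B$. The formula
$H_Bu(x)=\eex[e^{-\sigma_B}u(X_{\sigma_B})]$ shows that
\begin{equation}\label{eq-max}
|H_Bu|\le H_Bv\qquad\mbox{if }|u|\le v\mbox{ q.e.\ on }B.
\end{equation}
Let $J_B:\calH_B\to L^2$ be the inclusion. From
$\calE_1(Rf,v)=\langle f,v\rangle$ we get $R_G=(I-H_B)R$ and $J_B^*=H_BR$. This
gives Dynkin's formula
\begin{equation}\label{eq-dynkin}
S_B:=R-R_G=H_BR=J_BJ_B^* .
\end{equation}
In particular $S_B$ preserves positivity, $\|S_B\|=\|J_B\|^2$, and the distance
from $S_B$ to the compact operators is
\begin{equation}\label{eq-ess}
\|S_B\|_{ess}=\sup\Bigl\{\limsup_{n\to\infty}\|u_n\|^2 :
u_n\in\calH_B,\ \calE_1(u_n)\le1,\ u_n\rightharpoonup0\mbox{ in }\calD\Bigr\}.
\end{equation}
We call $B$ \textit{inessential} if $S_B$, or equivalently $J_B$, is compact.
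Closed subsets of an inessential set are inessential, since $\calH_B$ increases
with $B$.

\medskip

We use the convention $\inf\emptyset=\infty$ and two standard facts. First, let
$q$ be a closed form that is bounded below, with operator $T$. If the $f_n$ are
normalized elements of its domain and $f_n\rightharpoonup0$ in $L^2$, then
\begin{equation}\label{eq-weyl}
\inf\ses(T)\le\liminf_{n\to\infty}q(f_n);
\end{equation}
see \cite[Proposition 2.1]{HKW}. The second fact is essentially contained in the
proof of \cite[Theorem 2.3]{LS}.

\begin{lemma}\label{lem-calculus}
Let $T,T'$ be selfadjoint operators in closed subspaces of $L^2$ whose spectra
lie in $(-\alpha,\infty)$. If $(T+\alpha)^{-1}-(T'+\alpha)^{-1}$ is compact, then
$\varphi(T)-\varphi(T')$ is compact for all $\varphi\in C_0(\RR)$, and
$\ses(T)=\ses(T')$.
\end{lemma}

\begin{proof}
Put $\psi(t)=\varphi(t^{-1}-\alpha)$ for $t>0$ and $\psi(0)=0$. Then $\psi$ is
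continuous and $\varphi(T)=\psi((T+\alpha)^{-1})$, and likewise for $T'$. The
first claim follows by approximating $\psi$ by polynomials. For
$\lambda>-\alpha$, we have $\lambda\in\ses(T)$ if and only if
$(\lambda+\alpha)^{-1}\in\ses((T+\alpha)^{-1})$. So the second claim follows from
Weyl's theorem.
\end{proof}

\section{A characterization of the decomposition principle}
\label{sec-decomposition}

This section determines the inessential sets. Two conditions are involved. The
first excludes oscillation and the second excludes concentration and escape to
infinity.

\begin{definition}
A closed set $B$ satisfies $(\mathrm M_B)$ if every bounded sequence in
$\calH_B$ has an $m$-a.e.\ convergent subsequence. The form is \emph{compact in
measure} if the same is true of every bounded sequence in $\calD$.
\end{definition}

Compactness in measure implies $(\mathrm M_B)$ for all $B$. If the sequence
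tends weakly to zero, then the a.e.\ limit is zero. The following sufficient
conditions are well known, and we include the proof for completeness. Recall
from \cite[Theorem 1.3]{LSW} that $\One_Ee^{-\Ell}$ is compact if and only if the
restriction map $\calD\to L^2(E)$ is compact.

\begin{lemma}\label{lem-M}
The form is compact in measure in each of the following cases.
\begin{itemize}
\item[\rm(a)] The map $\calD\to L^2(K)$ is compact for every compact $K$.
\item[\rm(b)] The resolvent $R$, or each $e^{-t\Ell}$ with $t>0$, has a
non-negative integral kernel with respect to $m$.
\end{itemize}
\end{lemma}

\begin{proof}
By a diagonal argument it suffices to show that $\calD\to L^1(K)$ is compact for
compact $K$. This is clear in case (a).

Let $T$ be a bounded operator on $L^2$ with kernel $p\ge0$, and let $(K_j)$ be a
compact exhaustion of $X$. The kernel $p_j(x,y)=\min\{p(x,y),j\}\One_{K_j}(y)$
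defines a Hilbert--Schmidt operator $T_j:L^2\to L^2(K)$. Moreover,
$$\|T-T_j\|_{L^2\to L^1(K)}\le\Bigl\|\int_K(p-p_j)(x,\cdot)\,dm(x)\Bigr\|\to0$$
by dominated convergence, with majorant $T^*\One_K$. So $T:L^2\to L^1(K)$ is
compact. The spectral theorem gives
$$\|u-e^{-t\Ell}u\|^2\le t\,\calE_1(u),\qquad
\|(I-R)^ku\|^2\le k^{-1}\calE_1(u),$$
and $I-(I-R)^k$ is $R$ times a bounded operator. Thus in case (b) the map
$\calD\to L^1(K)$ is a norm limit of compact maps.
\end{proof}

\begin{definition}
For compact $C$ let $\rho(C):=\|e_C\|^2/\capp(C)\in[0,1]$, with $\rho(C):=0$ if
$\capp(C)=0$. For closed $B$, $\delta>0$ and compact $K$ let
$$\eta_{\delta,K}(B):=\sup\{\rho(C): C\subset B\mbox{ compact, with }
\capp(C)\le\delta\mbox{ or }C\cap K=\emptyset\},$$
and put $\eta(B):=\inf_{\delta,K}\eta_{\delta,K}(B)$.
\end{definition}

\begin{remark}\label{rem-eta}
(a) If $\capp(B)<\infty$, then
$$\eta(B)=\lim_{\delta\to0}\ \sup\{\rho(C):C\subset B\mbox{ compact},\
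\capp(C)\le\delta\}.$$
To see this, choose $\phi\in\calD\cap C_c(X)$ with $\calE_1(e_B-\phi)\le\delta$.
Then $\capp(B\setminus\supp\phi)\le\delta$.

(b) By \eqref{eq-L1}, for every $\tau>0$,
\begin{equation}\label{eq-split}
\|e_C\|^2\le\tau\capp(C)+\int_{\{e_C>\tau\}}e_C^2\,dm .
\end{equation}
So $\eta(B)=0$ means that, for each $\tau>0$, $m(\{e_C>\tau\})=o(\capp(C))$ as
$C\subset B$ becomes small or moves to infinity.
\end{remark}

Define
$$\omega(a):=a\bigl(20+8\log_2(1/a)\bigr)\quad(0<a\le1),\qquad\omega(0):=0.$$
This function is continuous and increasing on $[0,1]$.

\begin{theorem}[Decomposition principle]\label{thm-decomposition}
Let $\calE$ be a regular Dirichlet form, $B\subset X$ closed and
$G=X\setminus B$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $B$ is inessential.
\item[\rm(ii)] $\varphi(\Ell+V)-\varphi(\Ell_G+V)$ is compact for all
$\varphi\in C_0(\RR)$ and $V\in L^\infty$.
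\item[\rm(iii)] $(\mathrm M_B)$ holds and $\eta(B)=0$.
\item[\rm(iv)] $(\mathrm M_B)$ holds and $\ses(\Ell_G+V)=\ses(\Ell+V)$ for all
$V\in L^\infty$.
\item[\rm(v)] $(\mathrm M_B)$ holds and
$\inf\sigma(\Ell_G+V)\le\inf\ses(\Ell+V)$ for all $V\in L^\infty$.
\end{itemize}
Moreover, whenever $(\mathrm M_B)$ holds,
\begin{equation}\label{eq-twosided}
\eta(B)\le\|R-R_G\|_{ess}\le\omega(\eta(B)).
\end{equation}
\end{theorem}

The logarithm in $\omega$ cannot be removed, see Example \ref{ex-log}. We
prepare the proof with two propositions. The first says that an $L^2$ estimate
for equilibrium potentials extends to all of $\calH_B$.

\begin{proposition}\label{prop-key}
Let $B$ be closed, $A$ measurable and $a\in[0,1]$. Suppose that
$\|\One_Ae_C\|^2\le a\capp(C)$ for all compact $C\subset B$. Then
$$\|\One_AH_Bu\|^2\le\omega(a)\,\calE_1(u)\qquad\mbox{for all }u\in\calD .$$
\end{proposition}

\begin{proof}
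By density we may assume $u\in\calD\cap C_c(X)$. For $k\in\ZZ$ consider the
compact set $C_k:=B\cap\{|u|\ge2^k\}$, and put
$$e_k:=e_{C_k},\qquad x_k:=2^k\capp(C_k)^{1/2}.$$

We first recall the capacitary inequality. Let
$$T_k(s):=\min\{(|s|-2^{k-1})_+,2^{k-1}\}.$$
Since $T_k(u)=2^{k-1}$ on $C_k$, we have $x_k^2\le4\calE_1(T_k(u))$. Every
finite sum $\sum\pm T_k$ is a normal contraction, so
$\calE_1(\sum\pm T_k(u))\le\calE_1(u)$. Averaging over the signs cancels the
mixed terms and yields
\begin{equation}\label{eq-strong}
\sum_{k\in\ZZ}x_k^2\le4\,\calE_1(u).
\end{equation}

The sets $C_k$ are empty for large $k$ and contained in $\supp u$. So
$v:=\sum_k2^ke_k$ converges in $\calD$, and $v\in\calH_B$. Quasi-everywhere on
$B$ we have $v\ge\sum_k2^k\One_{C_k}\ge|u|$. Hence $|H_Bu|\le v$ by
\eqref{eq-max}, and
$$\|\One_AH_Bu\|^2\le\sum_{j,k}2^{j+k}\int_Ae_je_k\,dm .$$
We bound each term in two ways. The hypothesis and the Cauchy--Schwarz
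inequality give the bound $a\,x_jx_k$. From $e_j\le1$ and \eqref{eq-L1} we get
the bound $2^{j-k}x_k^2$. Fix an integer $N\ge0$. Use the first bound for
$|j-k|\le N$, and the second for $k-j>N$ and, by symmetry, for $j-k>N$. Together
with \eqref{eq-strong} this gives
$$\|\One_AH_Bu\|^2\le4\bigl((2N+1)a+2^{1-N}\bigr)\calE_1(u).$$
If $a>0$, take $N=\lceil\log_2(1/a)\rceil$. If $a=0$, let $N\to\infty$.
\end{proof}

The case $A=X$ gives a norm estimate that needs no hypothesis.

\begin{corollary}
Let $B$ be closed and $a:=\sup\{\rho(C):C\subset B\mbox{ compact}\}$. Then
$a\le\|R-R_G\|\le\omega(a)$.
\end{corollary}

The second proposition shows that a failure of compactness can be seen at the
bottom of the essential spectrum, once a suitable potential is added.

\begin{proposition}\label{prop-converse}
Suppose that $B$ satisfies $(\mathrm M_B)$ and is not inessential. Then there is
$0\le W\in L^\infty$ with
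$$\inf\ses(\Ell-W)<-1\le\inf\sigma(\Ell_G-W).$$
\end{proposition}

\begin{proof}
\textit{Construction of $W$.} By \eqref{eq-ess} and $(\mathrm M_B)$ there are
$c>0$ and $u_n\in\calH_B$ with $\calE_1(u_n)\le1$, $\|u_n\|^2\ge c$ and
$u_n\to0$ a.e. The normalized functions $f_n:=|u_n|/\|u_n\|$ tend to zero a.e.,
hence weakly in $L^2$. By \eqref{eq-dynkin},
$$\langle u_n,S_Bu_n\rangle=\calE_1(J_B^*u_n)\ge\calE_1(J_B^*u_n,u_n)^2
=\|u_n\|^4 .$$
Since $S_B$ preserves positivity, it follows that
$\langle f_n,S_Bf_n\rangle\ge c$.

Put $r_n:=\langle f_n,Rf_n\rangle\in[c,1]$ and $Q:=R_G+\frac c2I$. The operator
$Q$ is selfadjoint and preserves positivity, and
$\langle f_n,Qf_n\rangle\le r_n-\frac c2$. Passing to a subsequence, we may
assume $\langle f_j,Qf_n\rangle\le2^{-n}c/4$ for $1\le j<n$. Then
$f:=\sum_{n\ge1}2^{-n}f_n\in L^2$ satisfies
\begin{equation}\label{eq-sparse}
2^n\langle f_n,Qf\rangle\le r_n-\frac c2+\sum_{j\ne n}2^{-j}\,\frac c4
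\le r_n-\frac c4 .
\end{equation}
Let $W:=f/Qf$ on $Y:=\{f>0\}$ and $W:=0$ elsewhere. Then $0\le W\le2/c$.

\medskip

\textit{The operator $\Ell_G-W$.} The operator $T:=\sqrt W\,Q\sqrt W$ on
$L^2(Y)$ is selfadjoint and preserves positivity. It fixes the strictly positive
function $p:=(f\cdot Qf)^{1/2}\in L^2(Y)$. If $|\psi|\le sp$ for some constant
$s$, then $|T^k\psi|\le sp$ for all $k$, so the spectral measure of $\psi$ is
supported in $[-1,1]$. Such $\psi$ are dense, and therefore $\|T\|\le1$. Hence
$\sqrt W\,R_G\sqrt W\le I$. For $u\in\calD_G$ we obtain
\begin{align*}
\|\sqrt Wu\|^2=\calE_1(R_GWu,u)
&\le\langle Wu,R_GWu\rangle^{1/2}\calE_1(u)^{1/2}\\
&\le\|\sqrt Wu\|\,\calE_1(u)^{1/2}.
\end{align*}
This says that $\Ell_G-W\ge-1$.

\medskip

\textit{The operator $\Ell-W$.} Let $v_n:=Rf_n$. Then $\calE_1(v_n)=r_n$,
$c\le\|v_n\|\le1$ and $v_n\rightharpoonup0$. From $f_n\le2^nf$ and
\eqref{eq-sparse} we get
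$$\int_Y\frac{f_n^2}{W}\,dm\le2^n\langle f_n,Qf\rangle\le r_n-\frac c4 .$$
So the Cauchy--Schwarz inequality gives
$$r_n^2=\langle f_n,v_n\rangle^2\le\Bigl(r_n-\frac c4\Bigr)\int Wv_n^2\,dm,$$
whence $\int Wv_n^2\,dm\ge r_n+\frac c4$. Consequently
$$\calE_1(v_n)-\int Wv_n^2\,dm\le-\frac c4\le-\frac c4\|v_n\|^2,$$
and \eqref{eq-weyl} yields $\inf\ses(\Ell-W)\le-1-\frac c4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decomposition}]
\textit{1st Step: $\eta(B)\le\|S_B\|_{ess}$.} We may assume $\eta(B)>0$. Let
$(K_n)$ be a compact exhaustion, so that each compact set lies in some $K_n$.
Choose compact sets $C_n\subset B$ of positive capacity with
$\rho(C_n)\ge\eta(B)-\frac1n$, such that $\capp(C_n)\le\frac1n$ or
$C_n\cap K_n=\emptyset$. The functions $u_n:=e_{C_n}/\capp(C_n)^{1/2}$ are unit
vectors in $\calH_B$, with $\|u_n\|^2=\rho(C_n)$. If $\phi\in\calD\cap C_c(X)$
and $\supp\phi\subset K_n$, then \eqref{eq-test} gives
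$$|\calE_1(u_n,\phi)|\le\capp(C_n)^{1/2}\sup_{C_n}|\phi|
\le n^{-1/2}\|\phi\|_\infty .$$
So $u_n\rightharpoonup0$ in $\calD$, and \eqref{eq-ess} applies.

\medskip

\textit{2nd Step: $(\mathrm M_B)$ implies $\|S_B\|_{ess}\le\omega(\eta(B))$.}
Let $(u_n)$ be as in \eqref{eq-ess}. We pass to a subsequence along which the
upper limit is attained and $u_n\to0$ a.e. Fix a strictly positive $g\in L^2$
and put $A_n:=\{|u_n|>g\}$. Then $\One_{A_n}\to0$ a.e., and
$\|\One_{X\setminus A_n}u_n\|\to0$ by dominated convergence. Let $a_n\in[0,1]$ be
the least constant for which the hypothesis of Proposition \ref{prop-key} holds
with $A=A_n$. That proposition gives $\|u_n\|^2\le\omega(a_n)+o(1)$. It remains
to show that $\limsup a_n\le\eta(B)$.

Fix $\delta$ and $K$, and write $\eta':=\eta_{\delta,K}(B)$. Choose a compact
set $K'$ whose interior contains $K$. Let $C\subset B$ be compact. If
$\capp(C)\le\delta$, then $\|e_C\|^2\le\eta'\capp(C)$. Otherwise let
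$C':=C\setminus\operatorname{int}K'$. This set is compact and disjoint from $K$,
and $e_C\le e_{K'}+e_{C'}$. Therefore
\begin{align*}
\|\One_{A_n}e_C\|&\le\|\One_{A_n}e_{K'}\|+(\eta'\capp(C'))^{1/2}\\
&\le\bigl(\delta^{-1/2}\|\One_{A_n}e_{K'}\|+\sqrt{\eta'}\bigr)\capp(C)^{1/2}.
\end{align*}
Since $\|\One_{A_n}e_{K'}\|\to0$, we get $\limsup a_n\le\eta'$. Now take the
infimum over $\delta$ and $K$. This completes the proof of \eqref{eq-twosided}.

\medskip

\textit{3rd Step: the equivalences.} Compactness of $J_B$ implies
$(\mathrm M_B)$. So (i) and (iii) are equivalent by \eqref{eq-twosided}.

Assume (i) and let $V\in L^\infty$. After adding a constant we have $V\ge0$.
Write $R^V:=(\Ell+V+1)^{-1}$ and $R^V_G:=(\Ell_G+V+1)^{-1}$. Subtracting the
resolvent identities $R^V=R-RVR^V$ and $R_G^V=R_G-R_GVR_G^V$ gives
$$(I+RV)(R^V-R_G^V)=S_B(I-VR_G^V).$$
As $(I-R^VV)(I+RV)=I$, the operator $R^V-R^V_G$ is compact. Lemma
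\ref{lem-calculus} now gives (ii) and (iv).

The choice $V=0$, $\varphi(t)=(1+|t|)^{-1}$ shows that (ii) implies (i). Clearly
(iv) implies (v), and (v) implies (i) by Proposition \ref{prop-converse}.
\end{proof}

\section{Persson type theorems and a converse}\label{sec-persson}

We first record how Persson's formula follows from the decomposition principle.
The argument is that of \cite[Theorem 3.2]{LS}.

\begin{lemma}\label{lem-persson}
Let $q$ be a closed form in $L^2$ that is bounded below, with operator $T$. Let
$q_n$ be closed restrictions of $q$ to decreasing domains, with operators $T_n$.
Suppose that the elements of the domain of $q_n$ vanish a.e.\ on $F_n$, where
the sets $F_n$ increase and cover $X$ up to a null set. If $\ses(T_n)=\ses(T)$
for all $n$, then $\inf\ses(T)=\lim_n\inf\sigma(T_n)$.
\end{lemma}

\begin{proof}
The numbers $\lambda_n:=\inf\sigma(T_n)$ increase, and
$\lambda_n\le\inf\ses(T_n)=\inf\ses(T)$. If their limit is finite, choose
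normalized $f_n$ in the domain of $q_n$ with $q(f_n)\le\lambda_n+\frac1n$. Then
$f_n\rightharpoonup0$, and \eqref{eq-weyl} gives the reverse inequality.
\end{proof}

The quantity $\inf\sigma(\Ell_{X\setminus K}+V)$ increases with $K$. Its limit
as $K\to X$ is thus the supremum over all compact $K$, and can be computed along
any compact exhaustion.

\begin{theorem}[Persson's theorem and its converse]\label{thm-persson}
For every regular Dirichlet form the following are equivalent.
\begin{itemize}
\item[\rm(i)] Every compact set is inessential.
\item[\rm(ii)] $\calE$ is compact in measure and, for every compact $K$,
$$\lim_{\delta\to0}\ \sup\Bigl\{\frac{\|e_C\|^2}{\capp(C)}:
C\subset K\mbox{ compact},\ 0<\capp(C)\le\delta\Bigr\}=0 ,$$
where the supremum of the empty set is $0$.
\item[\rm(iii)] $\ses(\Ell_{X\setminus K}+V)=\ses(\Ell+V)$ for all compact $K$
and all $V\in L^\infty$.
\item[\rm(iv)] $\inf\ses(\Ell+V)=\lim_{K\to X}\inf\sigma(\Ell_{X\setminus K}+V)$
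for all $V\in L^\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $H_Ku=u$ a.e.\ on $K$, (i) implies that $\calD\to L^2(K)$ is compact for
all compact $K$, as already observed in \cite[Section 5]{BGS}. So (i) implies
compactness in measure. Theorem \ref{thm-decomposition} and Remark
\ref{rem-eta}(a) now show that (i) and (ii) are equivalent and imply (iii). Lemma
\ref{lem-persson} shows that (iii) implies (iv).

Assume (iv), and suppose that $\calD\to L^2(K)$ is not compact for some compact
$K$. Then there are $c>0$ and $u_n\rightharpoonup0$ in $\calD$ with
$\calE_1(u_n)\le1$ and $\|\One_Ku_n\|^2\ge c$. For $V:=-\frac2c\One_K$ we get
$$\calE(u_n,u_n)+\int Vu_n^2\,dm\le-1\le-\|u_n\|^2 .$$
Thus $\inf\ses(\Ell+V)\le-1$ by \eqref{eq-weyl}. But
$\Ell_{X\setminus K}+V=\Ell_{X\setminus K}\ge0$, which contradicts (iv). By Lemma
\ref{lem-M}, $\calE$ is therefore compact in measure. Now (iv) shows that every
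compact set satisfies condition (v) of Theorem \ref{thm-decomposition}. This
gives (i).
\end{proof}

\begin{remark}
The potentials are needed for the converse. For the zero form on $L^2(\RR)$,
statements (iii) and (iv) hold with $V=0$, but the form is not compact in
measure.
\end{remark}

We next drop the second half of condition (ii). An increasing sequence of
compact sets $F_n$ is called a \textit{nest} if $\capp(K\setminus F_n)\to0$ for
every compact $K$. A nest covers $X$ up to a null set.

\begin{theorem}[Persson's theorem along a nest]\label{thm-nest}
A regular Dirichlet form is compact in measure if and only if it has a nest
$(F_n)$ of inessential sets. For any such nest, all $V\in L^\infty$ and all $n$,
$$\ses(\Ell+V)=\ses(\Ell_{X\setminus F_n}+V),$$
and
$$\inf\ses(\Ell+V)=\lim_{n\to\infty}\inf\sigma(\Ell_{X\setminus F_n}+V).$$
In particular, such a nest exists whenever the semigroup or the resolvent has an
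integral kernel.
\end{theorem}

The main step is to show that the sets $\{e_C>\tau\}$ have the size required in
Remark \ref{rem-eta}(b), once a set of small measure is discarded.

\begin{lemma}\label{lem-nikishin}
Let $\calE$ be compact in measure, $K$ compact and $\tau,\kappa,\gamma>0$. Then
there are $\delta>0$ and a measurable set $A$ with $m(A)\le\gamma$ such that
$$m(\{e_C>\tau\}\setminus A)\le\kappa\capp(C)$$
for all compact $C\subset K$ with $\capp(C)\le\delta$.
\end{lemma}

\begin{proof}
The set $E:=\{e_K>\tau\}$ has finite measure. A sequence that is bounded in $L^2$
and converges a.e.\ converges in $L^1(E)$, so $\calD\to L^1(E)$ is compact. Since
$RC_c(X)$ is dense in $\calD$, there are $f_j\in C_c(X)$ such that $(Rf_j)$ is an
orthonormal basis of $\calD$. The coefficients of $v\in\calD$ in this basis are
$\langle v,f_j\rangle$. By compactness, the norm of $\calD\to L^1(E)$ on the
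orthogonal complement of the first $N$ basis vectors tends to zero. So for each
$\varepsilon>0$ there is an $N$ such that
\begin{equation}\label{eq-ehrling}
\Bigl(\int_E|v|\,dm\Bigr)^2\le\varepsilon\,\calE_1(v)
+2m(E)\sum_{j\le N}\langle v,f_j\rangle^2\qquad(v\in\calD).
\end{equation}

Fix $\delta>0$. Call a measurable set $Y\subset E$ \textit{heavy} if there is a
compact $C\subset K$ with
$$\capp(C)\le\delta,\qquad e_C>\tau\mbox{ a.e.\ on }Y,\qquad
m(Y)>\kappa\capp(C).$$
Take a maximal family $(Y_i)$ of pairwise disjoint heavy sets, with
corresponding compact sets $C_i$. It is countable because $m(Y_i)>0$. Put
$A:=\bigcup_iY_i$. If a set $C$ violated the asserted inequality, then
$E\cap\{e_C>\tau\}\setminus A$ would be heavy, because $e_C\le e_K$. This would
contradict maximality. It remains to estimate $m(A)$.

For a finite index set $I$ let $v:=\sum_{i\in I}\pm e_{C_i}$, and write
$\operatorname{Av}$ for the average over all choices of signs. By convexity,
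$\operatorname{Av}|v|\ge e_{C_i}>\tau$ a.e.\ on $Y_i$ for $i\in I$. Furthermore,
$$\operatorname{Av}\calE_1(v)=\sum_{i\in I}\capp(C_i)\le\frac{m(E)}\kappa ,$$
and by \eqref{eq-L1},
$$\operatorname{Av}\langle v,f_j\rangle^2=\sum_{i\in I}\langle e_{C_i},f_j\rangle^2
\le\|f_j\|_\infty^2\sum_{i\in I}\capp(C_i)^2
\le\|f_j\|_\infty^2\,\frac{\delta\,m(E)}\kappa .$$
We average \eqref{eq-ehrling}, apply Jensen's inequality on the left, and let $I$
increase. The result is
$$\tau^2m(A)^2\le\frac{m(E)}\kappa
\Bigl(\varepsilon+2\delta\,m(E)\sum_{j\le N}\|f_j\|_\infty^2\Bigr).$$
Choosing first $\varepsilon$ and then $\delta$ small, we obtain $m(A)\le\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nest}]
\textit{1st Step: if $\calE$ is compact in measure, $K$ is compact and
$\varepsilon>0$, then $K\setminus U$ is inessential for some open $U$ with
$\capp(U)\le\varepsilon$.}

For $k\in\NN$ apply Lemma \ref{lem-nikishin} with $\tau=\kappa=1/k$ and
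$\gamma=\varepsilon2^{-k-1}k^{-2}$, obtaining $\delta_k$ and $A_k$. Since
$\calE_1(R\One_{A_k})\le m(A_k)$, the set $\{R\One_{A_k}>1/k\}$ has capacity at
most $\varepsilon2^{-k-1}$. So all these sets lie in one open set $U$ with
$\capp(U)\le\varepsilon$. Let $C\subset K\setminus U$ be compact with
$\capp(C)\le\delta_k$. By \eqref{eq-test},
$$\int_{A_k}e_C\,dm=\calE_1(e_C,R\One_{A_k})\le\frac1k\capp(C).$$
Hence \eqref{eq-split} gives
$$\|e_C\|^2\le\frac1k\capp(C)+\int_{A_k}e_C\,dm+m(\{e_C>1/k\}\setminus A_k)
\le\frac3k\capp(C).$$
Thus $\eta(K\setminus U)=0$, and Theorem \ref{thm-decomposition} applies.

\medskip

\textit{2nd Step: construction of the nest.} Let $(K_n)$ be a compact exhaustion.
Choose open sets $U_n$ with $\capp(U_n)\le2^{-n}$ such that $K_n\setminus U_n$ is
inessential. The sets $F_n:=K_n\setminus\bigcup_{j\ge n}U_j$ are compact,
increasing and inessential, and $\capp(K_n\setminus F_n)\le2^{1-n}$.

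\medskip

\textit{3rd Step: the remaining assertions.} Let $(F_n)$ be any nest of
inessential sets. As $H_{F_n}u=u$ a.e.\ on $F_n$, each map $\calD\to L^2(F_n)$ is
compact. A diagonal argument gives compactness in measure. The two formulas
follow from Theorem \ref{thm-decomposition} and Lemma \ref{lem-persson}, and the
last sentence from Lemma \ref{lem-M}.
\end{proof}

\section{The scope of the results -- examples and counterexamples}
\label{sec-examples}

\subsection{Spatially locally compact and weakly Feller forms}
Let $\calE$ be compact in measure and $B$ closed of finite capacity. Suppose that
$\calD\to L^2(\{e_B>\tau\})$ is compact for every $\tau>0$. Let $C_n\subset B$ be
compact with $0<\capp(C_n)\to0$. The first step in the proof of Theorem
\ref{thm-decomposition} shows that $e_{C_n}/\capp(C_n)^{1/2}\rightharpoonup0$.
Since $e_{C_n}\le e_B$, \eqref{eq-split} gives $\limsup\rho(C_n)\le\tau$ for all
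$\tau$. So $\eta(B)=0$, and $B$ is inessential.

This recovers \cite[Theorem 2.3]{LS}, because $\{e_B>\tau\}$ has finite measure.
It also recovers \cite[Theorem 1.2]{BGS}: for compact $B$, the weak Feller
property implies that $\{e_B>\tau\}$ lies in a compact set up to a null set
\cite[Section 3]{BGS}.

\subsection{Strong Feller resolvents and locally bounded heat kernels}
The following conditions involve no uniformity or decay at infinity.

\begin{corollary}\label{cor-local}
The statements of Theorem \ref{thm-persson} hold under either of the following
assumptions.
\begin{itemize}
\item[\rm(a)] $R$ has a kernel $r\ge0$ such that
$x\mapsto\int_Ar(x,y)\,dm(y)$ is finite and continuous whenever $m(A)<\infty$.
\item[\rm(b)] $\One_Ke^{-t\Ell}$ is bounded from $L^2$ to $L^\infty$ for all
compact $K$ and all $t>0$.
\end{itemize}
\end{corollary}

\begin{proof}
Compactness in measure follows from Lemma \ref{lem-M}; in case (b) the operators
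$\One_Ke^{-t\Ell}$ are Hilbert--Schmidt. Fix a compact set $K$, and let $s(A)$ be
the least $s\ge0$ with $R\One_A\le s$ q.e.\ on $K$. We claim that $s(A)\to0$ as
$m(A)\to0$.

In case (a), let $m(A_n)\le2^{-n}$ and $A_n':=\bigcup_{k\ge n}A_k$. The
continuous functions $\int_{A_n'}r(\cdot,y)\,dm(y)$ decrease pointwise to zero.
By Dini's theorem $s(A_n)\le s(A_n')\to0$, which proves the claim.

In case (b), let $U\supset K$ be open and relatively compact, and let $c_t$ be
the norm of $\One_Ue^{-t\Ell}:L^2\to L^\infty$. Then
$$R\One_A=\int_0^te^{-\theta}e^{-\theta\Ell}\One_A\,d\theta
+e^{-t}e^{-t\Ell}R\One_A\le t+c_t\,m(A)^{1/2}$$
a.e., hence q.e., on $U$. As $t$ is arbitrary, the claim follows.

Now let $C\subset K$ be compact and $A:=\{e_C>\tau\}$. Then
$m(A)\le\capp(C)/\tau$ by \eqref{eq-L1}. From \eqref{eq-split} and
\eqref{eq-test} we get $\rho(C)\le\tau+s(A)$. Letting first $\capp(C)$ and then
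$\tau$ tend to zero gives $\eta(K)=0$.
\end{proof}

Assumption (a) holds if the resolvent is strong Feller. In \cite{BGS} the doubly
Feller property is shown to be sufficient; the corollary shows that its Feller
half can be omitted. Assumption (b) holds if there is a heat kernel with
$\int p_t(x,y)^2\,dm(y)$ locally bounded in $x$ for each $t$.

\begin{corollary}
Let $\Delta$ be the Laplacian (Friedrichs extension) of an arbitrary weighted
Riemannian manifold $M$, and let $0<s\le1$. Then the statements of Theorem
\ref{thm-persson} hold for $\Ell=(-\Delta)^s$.
\end{corollary}

\begin{proof}
By subordination $\Ell$ comes from a Dirichlet form. It is regular because
$C_c^\infty(M)$ is dense in the form domain of $-\Delta$, which is dense in that
of $\Ell$. The operators $\Delta^ke^{-t\Ell}$ are bounded for all $k$. So local
elliptic regularity and the Sobolev embedding give assumption (b).
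\end{proof}

For $s=1$ this is classical, cf.\ \cite{DL}. For $s<1$ it includes operators to
which neither \cite{LS} nor \cite{BGS} applies. Take $M=\RR$ with a smooth
positive density equal to $e^{-x}$ for $x\ge1$ and to $e^{-|x|^3}$ for $x\le-1$.
The total measure is finite and the right end produces essential spectrum, so
$\Ell$ is not spatially locally compact. At the left end, the diffusion generated
by $\Delta$ reaches $K=[-1,1]$ in bounded expected time. So
$(1-\Delta)^{-1}\One_K$ is bounded away from zero near $-\infty$. The function
$(1+\lambda^s)^{-1}$ is an integral of $(\lambda+\tau)^{-1}$, $\tau>0$, against a
positive density. Hence $e_K\ge R\One_K\ge c\,(1-\Delta)^{-1}\One_K$ for some
$c>0$, and the weak Feller property fails.

\subsection{Two counterexamples}
The first example shows that the condition on equilibrium potentials in Theorem
\ref{thm-persson} is not implied by local compactness. In particular, the weak
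Feller property cannot simply be deleted from \cite[Theorem 1.2]{BGS}, and the
nest in Theorem \ref{thm-nest} cannot in general be a compact exhaustion.

\begin{example}
Let $z_n:=-1/n$, $Z:=\{0\}\cup\{z_n:n\in\NN\}$ and $X:=Z\cup\NN\subset\RR$. Put
$m(\{n\})=2^{-n}$, $m(\{z_n\})=2^{-n}/n$, $m(\{0\})=0$, and consider
$$\calE(u,u):=\sum_{n\in\NN}2^{-n}\bigl(u(n)-u(z_n)\bigr)^2$$
on its maximal domain in $L^2$. This Dirichlet form is an orthogonal sum of
two-dimensional blocks. The finitely supported functions on $X\setminus\{0\}$ are
continuous and dense in $\calD$. Together with $\One_Z\in\calD$ they span a dense
subspace of $C_c(X)$. So $\calE$ is regular. The estimate
$$\sum_{n>N}m(\{z_n\})u(z_n)^2\le\frac1N\sum_n2^{-n}u(z_n)^2
\le\frac2N\,\calE_1(u)$$
shows that $\calD\to L^2(K)$ is compact for every compact $K$.

The $n$-th block has the eigenvalues $0$ and $n+1$. For compact $K\supset Z$, the
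operator $\Ell_{X\setminus K}$ is the identity. Thus
$$\ses(\Ell)=\{0\},\qquad\ses(\Ell_{X\setminus K})=\{1\},\qquad
\lim_{K\to X}\inf\sigma(\Ell_{X\setminus K})=1 .$$
Both statements fail, already for $V=0$. Accordingly, $\capp(\{z_n\})\to0$ while
$$\rho(\{z_n\})=\frac{1/4+1/n}{1/2+1/n}\to\frac12 .$$
The finite sets $\{z_1,\dots,z_n,1,\dots,n\}$ form a nest of inessential sets.
\end{example}

The second example shows that the upper bound in \eqref{eq-twosided} has the
right order.

\begin{example}\label{ex-log}
Let $X=\{0,\dots,N\}$, $B=\{1,\dots,N\}$ and $a=2^{-N}$. Put $m(\{k\})=a4^{-k}$
for $0\le k\le N$ and
$$\calE(u,u):=\sum_{k=1}^N\Bigl(a2^{-k}(u(k)-u(0))^2+4^{-k}u(k)^2\Bigr).$$
Let $\emptyset\ne C\subset B$ and $e=e_C$. The equation $(\Ell+1)e=0$ off $C$
gives $e(k)\le e(0)$ for $k\in B\setminus C$, and then
$$e(0)=\sum_{k=1}^N2^{-k}(e(k)-e(0))\le2^{1-\min C}.$$
Since $\capp(C)\ge\sum_{k\ge1}4^{-k}e(k)^2\ge4^{-\min C}$, we get
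$\rho(C)\le5a$. On the other hand, let $u(k)=2^k$ on $B$ and $u(0)=0$. Then
$\calE_1(u)\le4N$ and $H_Bu(0)\ge N/2$. Hence
$\|S_B\|\ge\|H_Bu\|^2/\calE_1(u)\ge aN/16$.

The disjoint union of countably many copies of this example is compact in measure
and satisfies
$$\eta(B)\le5\cdot2^{-N},\qquad\|S_B\|_{ess}\ge N2^{-N}/16 .$$
So $\omega$ cannot be replaced by an increasing function that is
$o(t\log(1/t))$ as $t\to0$.
\end{example}

\section{Schr\"odinger type operators -- form small measures}
\label{sec-perturbations}

Let $\calM_0$ be the set of Borel measures on $X$, possibly infinite on compact
sets, that vanish on sets of capacity zero. For $\nu\in\calM_0$ the space
$\calD^\nu:=\{u\in\calD:\int u^2\,d\nu<\infty\}$ is complete with respect to
$$\calE_1^\nu(u,v):=\calE_1(u,v)+\int uv\,d\nu ;$$
see \cite[Section 5]{LS}. Let $\mu=\mu_+-\mu_-$ with $\mu_\pm\in\calM_0$. We
assume that for some $\theta\in(0,1)$ and $\beta\ge0$,
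\begin{equation}\label{eq-small}
\int u^2\,d\mu_-\le\theta\Bigl(\calE(u,u)+\int u^2\,d\mu_+\Bigr)+\beta\|u\|^2
\qquad(u\in\calD^{\mu_+}).
\end{equation}
Then $\calE+\mu$ is closed and bounded below on $\calD^{\mu_+}$ and on
$\calD^{\mu_+}\cap\calD_G$. The associated operators, acting in the
$L^2$-closures of these spaces, are denoted by $\Ell+\mu$ and $\Ell_G+\mu$.

The Kato condition in \cite[Theorem 5.3]{LS} implies \eqref{eq-small}, see
\cite[Theorem 3.1]{SV}. The converse is false. For the Laplacian on $\RR^d$,
$d\ge3$, the Hardy potential $c|x|^{-2}$ with $0<c<(d-2)^2/4$ satisfies
\eqref{eq-small} but has infinite Kato constant.

The bound $\frac12$ in \cite{LS} comes from an application of the
Cauchy--Schwarz inequality in the Feynman--Kac formula. We avoid it by treating
positive measures first and then continuing analytically in the coupling
constant. For $\nu\in\calM_0$ write $R^\nu:=(\Ell+\nu+1)^{-1}$ and
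$R_G^\nu:=(\Ell_G+\nu+1)^{-1}$. The inequality in the next lemma is a resolvent
version of the domination in \cite[Lemma 5.1]{LS}.

\begin{lemma}\label{lem-dom}
Let $\nu\in\calM_0$ and let $B$ be closed. Then
$0\le(R^\nu-R^\nu_G)f\le S_Bf$ for all $0\le f\in L^2$. If $B$ is inessential,
then $R^\nu-R_G^\nu$ is compact.
\end{lemma}

\begin{proof}
We use the inequality $\calE_1(w_+)\le\calE_1(w,w_+)$ for $w\in\calD$ and its
analogue for $\calE_1^\nu$. Let $u:=R^\nu f$ and $h:=u-R_G^\nu f$. Then $h=u$
q.e.\ on $B$, and $\calE_1^\nu(h,v)=0$ for $v\in\calD^\nu\cap\calD_G$. We test
with four functions.

For $v=(-u)_+$ we get $\calE_1^\nu(v)\le-\langle f,v\rangle\le0$, so $u\ge0$.

Consequently $v=(-h)_+$ lies in $\calD^\nu\cap\calD_G$. Then
$\calE_1^\nu(v)\le-\calE_1^\nu(h,v)=0$, so $h\ge0$.

Next, $v=(u-Rf)_+$ satisfies $0\le v\le u$ and thus lies in $\calD^\nu$. Then
$\calE_1(v)\le\calE_1(u-Rf,v)=-\int uv\,d\nu\le0$, so $u\le Rf$.

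Finally, $v=(h-S_Bf)_+$ satisfies $0\le v\le h$. It vanishes q.e.\ on $B$, where
$h-S_Bf=u-Rf$. As $S_Bf\in\calH_B$, we get
$\calE_1(v)\le\calE_1(h,v)=-\int hv\,d\nu\le0$. So $h\le S_Bf$.

The last assertion follows from the theorem of Dodds--Fremlin and Pitt
\cite{DF,Pitt}: if $S,S'$ are bounded operators on $L^2$, $0\le S'f\le Sf$ for
all $f\ge0$, and $S$ is compact, then $S'$ is compact.
\end{proof}

\begin{theorem}\label{thm-measures}
Let $\calE$ be a regular Dirichlet form and let $\mu$ satisfy \eqref{eq-small}.
\begin{itemize}
\item[\rm(1)] If $B$ is inessential and $G=X\setminus B$, then
$\varphi(\Ell+\mu)-\varphi(\Ell_G+\mu)$ is compact for all $\varphi\in C_0(\RR)$,
and $\ses(\Ell_G+\mu)=\ses(\Ell+\mu)$.
\item[\rm(2)] If the conditions of Theorem \ref{thm-persson} hold, then
$$\inf\ses(\Ell+\mu)=\lim_{K\to X}\inf\sigma(\Ell_{X\setminus K}+\mu).$$
\item[\rm(3)] If $\calE$ is compact in measure and $(F_n)$ is a nest of
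inessential sets, then
$$\inf\ses(\Ell+\mu)=\lim_{n\to\infty}\inf\sigma(\Ell_{X\setminus F_n}+\mu).$$
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\alpha\ge1$ with $\theta\alpha\ge\beta$, and put
$\nu:=\mu_++(\alpha-1)m$. On the Hilbert space $(\calD^\nu,\calE_1^\nu)$, the
form $\int uv\,d\mu_-$ is given by an operator $M$ with $0\le M\le\theta$. Let
$P$ be the orthogonal projection of this space onto $\calD^\nu\cap\calD_G$, and
let $J:\calD^\nu\to L^2$ be the inclusion. For real $z$ with $|z|<1/\theta$,
consider the form $\calE_1^\nu-z\mu_-$ and its restriction to
$\calD^\nu\cap\calD_G$. The inverses of their operators are $J(I-zM)^{-1}J^*$ and
$J(I-zPMP)^{-1}PJ^*$. The difference of these inverses is the norm convergent
series
$$D(z)=\sum_{k=0}^\infty z^k\,J\bigl(M^k-(PMP)^kP\bigr)J^* .$$
For $-1<z\le0$, Lemma \ref{lem-dom} applied to the positive measure
$\nu+|z|\mu_-$ shows that $D(z)$ is compact.

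Let $\ell$ be a continuous linear functional on the bounded operators that
vanishes on the compact ones. Then $\ell(D(z))$ is a power series that vanishes
on $(-1,0]$, hence also at $z=1<1/\theta$. By the Hahn--Banach theorem,
$$D(1)=(\Ell+\mu+\alpha)^{-1}-(\Ell_G+\mu+\alpha)^{-1}$$
is compact. Lemma \ref{lem-calculus} gives (1). Parts (2) and (3) follow from (1)
and Lemma \ref{lem-persson}.
\end{proof}

\end{document}
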